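\documentclass[reqno]{amsart}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainI}{Integral main results}
\newtheorem*{mainQ}{Rational main results}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{recollection}[theorem]{Recollection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfI}{\mathsf{I}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfP}{\mathsf{P}}
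\newcommand{\sfT}{\mathsf{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fX}{\mathfrak{X}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\infl}{infl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\colim}{colim}

\title{Profinite equivariant spectra via compactness and permutation sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the main results of Balchin, Barnes and Barthel on
genuine $G$-spectra for a profinite group $G$. Integrally, the nilpotence
theorem follows from a single use of the compactness of the space of closed
subgroups.

Rationally, we attach to a finite $G$-set $X$ the sheaf $H\mapsto\Q[X^H]$. These
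sheaves are projective generators of the category of Weyl sheaves, and the
table of marks computes the maps between them. This yields the symmetric
monoidal algebraic model at once. The telescope conjecture, the Balmer spectrum
and the criterion for stratification are then read off from stalks.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $G$ be a profinite group. In \cite{BBB}, Balchin, Barnes and Barthel
determined the global structure of the category $\Sp_G$ of genuine $G$-spectra
and of its rationalization $\Sp_{G,\Q}$. They collect their findings in two
statements, one integral and one rational. This paper proves both statements in
full by a more direct route, which rests on two observations:
\begin{itemize}[leftmargin=*]
\item For a map of compact $G$-spectra, nilpotence on geometric $H$-fixed points
is an open condition on the closed subgroup $H$.
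\item Counting fixed points embeds the rational Burnside category into sheaves
on the space of closed subgroups, and it does so monoidally.
\end{itemize}

\subsection*{Context}

For finite groups, the nilpotence theorem and the list of prime ideals are due
to Strickland and to Balmer--Sanders \cite{BS17}. The inclusions among the
primes were found in \cite{BHN} for abelian groups, and recently in \cite{BHLM}
for all finite groups. The rational theory for finite groups goes back to
Greenlees--May \cite{GM}, with a symmetric monoidal $\infty$-categorical form due
to Wimmer \cite{Wim}.

For profinite groups, Barnes and Sugrue identified rational Mackey functors with
Weyl sheaves \cite{BSmackey}. Combining this with the tilting theory of
Schwede--Shipley \cite{SS}, they obtained an algebraic model without its
monoidal structure \cite{BSspectra}. The only complete proof of the statements
below that we know is the one in \cite{BBB}. It develops a theory of filtered
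colimits of tensor-triangulated categories, and shows that homological spectra,
stalks and derived categories of equivariant sheaves all commute with such
colimits. We will need none of these three continuity theorems.

\subsection*{Main results}

Write $\Sub(G)$ for the profinite space of closed subgroups of $G$, and put
$\fX=\Sub(G)/G$. For $0\leqslant n\leqslant\infty$ let $K_p(n)$ be Morava
$K$-theory, with $K_p(0)=H\Q$ and $K_p(\infty)=H\mathbb{F}_p$. Set
\[
\sfP_G(H,p,n)=\{x\in\Sp_G^\omega\mid K_p(n)_*\Phi^Hx=0\}.
\]
(This prime is indexed by $n+1$ in \cite{BBB,BS17}.)

\begin{mainI}[Theorems \ref{thm:spc}, \ref{thm:abelian}, \ref{thm:nil}]\leavevmode
\begin{itemize}
\item A map in $\Sp_G$ with compact source is $\otimes$-nilpotent if it is
annihilated by $K_p(n)_*\Phi^H$ for all closed $H$, all primes $p$ and all
$0\leqslant n\leqslant\infty$.
\item The ideals $\sfP_G(H,p,n)$ give a bijection
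$\fX\times\Spc(\Sp^\omega)\to\Spc(\Sp_G^\omega)$. The topology on the target is
explicitly determined by that of $\fX$ and by the inclusions among primes for
the finite quotients of $G$.
\item For abelian $G$ these inclusions are governed by $p$-ranks, and this
classifies the thick ideals of $\Sp_G^\omega$.
\end{itemize}
\end{mainI}

\begin{mainQ}[Theorems \ref{thm:model}, \ref{thm:tel}, \ref{thm:qspc},
\ref{thm:strat} and Proposition \ref{prop:ab}]
The $\infty$-category $\Sp_{G,\Q}$ is symmetric monoidally equivalent to the
derived category of rational Weyl sheaves on $\Sub(G)$. Its Balmer spectrum is
$\fX$, and the telescope conjecture holds in it. The following are equivalent:
\begin{enumerate}
\item $\Sp_{G,\Q}$ is stratified;
\item $\fX$ is countable;
\item the rational Burnside ring $A_\Q(G)$ is semi-Artinian.
\end{enumerate}
The abelian groups satisfying these conditions are exactly the groups
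$A\times\Z_{p_1}\times\dots\times\Z_{p_r}$ with $A$ finite and the primes $p_i$
distinct.
\end{mainQ}

No result of \cite{BBB} is used. The homotopy-theoretic input concerns finite
groups only, and is listed in Recollection \ref{rec:input}. We do not reprove
the parts of \cite{BBB} lying outside these two statements, such as the general
theory of pro-tt-geometry or the comparison of models for $\Sp_G$.

\subsection*{Profinite spectra}

In \cite{BBB}, nilpotence is deduced from Balmer's abstract nilpotence theorem
\cite{Bal20}. This requires the Balmer spectrum, the homological spectrum and
the homological residue fields of $\Sp_G$ to be determined first. Our proof
moves the given map to a single finite quotient of $G$, where geometric fixed
points are conservative. The last step is the familiar telescope argument, as in
\cite{HS} and \cite[Theorem 2.25]{BCHNP}. Compactness is used to pass to
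non-compact targets in \cite{Bal20} as well, there on the Balmer spectrum.

For the Balmer spectrum itself we follow the strategy of \cite{BBB}, and include
the short proof of the case of Gallauer's continuity theorem \cite{Gal} that it
needs.

\subsection*{Rational profinite spectra}

The algebraic model is obtained in \cite{BBB} as a colimit of Wimmer's
equivalences. This involves model structures on equivariant sheaves, limits of
model categories, and a continuity theorem for Weyl sheaves. We return instead
to tilting, as in \cite{SS,BSspectra}. Its monoidal form is a standard
consequence of \cite{HA}, and it reduces the problem to a comparison of two
ordinary symmetric monoidal categories. The main new step is to make this
comparison by the explicit functor $X\mapsto(H\mapsto\Q[X^H])$. It replaces both
Wimmer's theorem and the equivalence of \cite{BSmackey}.

The telescope conjecture is derived in \cite{BBB} from a criterion involving
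homological support, and it is noted there that a criterion of Hrbek \cite{Hrb}
also applies. Here it comes down to the fact that a subsheaf of the constant
sheaf $\Q$ is given by an open set. For non-equivariant sheaves, the
correspondence between smashing ideals and open sets is due to Aoki \cite{Aok};
see \cite{Ste14,BSt} for absolutely flat rings. The link between stratification,
scatteredness and semi-Artinian rings is Stevenson's \cite{Ste14,Ste17}, and the
group theory is modelled on Gartside--Smith \cite{GS} and \cite{BBB}. In each
case we prove what we need directly.

\subsection*{Conventions}
\begin{itemize}[leftmargin=*]
\item Subgroups are closed. The letter $N$ always denotes an open normal
subgroup of $G$, and $H_N=HN/N$.
\item We have $\Sub(G)=\lim_N\Sub(G/N)$, so the sets $\{K\mid KN=HN\}$ form a
neighbourhood basis of $H$. Likewise $\fX=\lim_N\Sub(G/N)/(G/N)$; see
\cite{Dre}.
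\item Finite $G$-sets are continuous, so they come from finite quotients of $G$.
\item We write $\langle-\rangle$ for the localizing ideal generated by a class
of objects, and $C(Y,\Q)$ for the locally constant functions on a space $Y$.
\end{itemize}

\part{Profinite equivariant spectra}

\section{Preliminaries}

We fix the definitions and state the results that are taken from the literature.

\begin{definition}
As in \cite{BBB}, the category $\Sp_G$ is the ind-completion of the filtered
colimit $\Sp_G^\omega=\colim_N\Sp_{G/N}^\omega$ along inflation. The functor
$\Phi^H\colon\Sp_G\to\Sp$ is the colimit-preserving symmetric monoidal functor
with $\Phi^H\circ\infl_{G/N}^G\simeq\Phi^{H_N}$ for all $N$. The category
$\Sp_{G,\Q}$ is the rationalization of $\Sp_G$.
\end{definition}

Thus the compact objects are dualizable. Every object, map and exact triangle of
$\Sp_G^\omega$, and every equation between maps, comes from some finite quotient.

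\begin{recollection}\label{rec:input}
Let $\Gamma$ be a finite group.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:HS} A map $f$ from a finite spectrum to a $p$-local spectrum is
$\otimes$-nilpotent if $K_p(n)_*f=0$ for all $0\leqslant n\leqslant\infty$
\cite[Theorem 3]{HS}.
\item\label{F:cons} The functors $\Phi^H$ for $H\leqslant\Gamma$ are jointly
conservative on $\Sp_\Gamma$ \cite[\S6]{MNN}.
\item\label{F:span} The spectra $\Sigma^\infty X_+$, for $X$ a finite
$\Gamma$-set, generate $\Sp_\Gamma$. The groups of maps between them are finite
in nonzero degrees. In degree zero they form the Burnside category, whose maps
are virtual spans; this identification is symmetric monoidal and compatible with
inflation. These are the theorems of Segal and tom Dieck, together with Serre's
finiteness theorem; see \cite[V.9, V.11]{LMS} and \cite[Appendix A]{CMNN}.
\item\label{F:BS} Geometric fixed points induce a bijection
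$\Sub(\Gamma)/\Gamma\times\Spc(\Sp^\omega)\to\Spc(\Sp_\Gamma^\omega)$. If
$\sfP_\Gamma(K,p,n)\subseteq\sfP_\Gamma(H,q,m)$, then $n\geqslant m$, we have
$p=q$ unless $m=0$, and $K$ is conjugate to a $p$-subnormal subgroup of $H$
\cite[\S\S4, 6]{BS17}.
\item\label{F:ab} If $\Gamma$ is abelian, that inclusion holds if and only if
$K\leqslant H$, the quotient $H/K$ is a $p$-group,
$n\geqslant m+\rank_p(H/K)$, and $p=q$ unless $m=0$ \cite[\S1]{BHN}.
\end{enumerate}
The last two items are the finite case of the statements on the integral Balmer
spectrum. They are used only in Section \ref{sec:spc}.
\end{recollection}

\begin{recollection}\label{rec:tt}
Let $\sfT$ be a rigidly-compactly generated tt-category.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T:bal} Support is a bijection from the thick ideals of $\sfT^\omega$
to the Thomason subsets of $\Spc(\sfT^\omega)$. The quasi-compact opens are the
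complements of the supports of compact objects, and the specializations of a
prime are the primes contained in it \cite{Bal05}.
\item\label{T:BF} Every smashing ideal is $\ker(-\otimes f)$ for some triangle
$e\to\unit\to f$ with $e\otimes f=0$ \cite{BF}.
\item\label{T:Nee} If $\sfI\subseteq\sfT^\omega$ is a thick ideal, then
$\langle\sfI\rangle$ is smashing and $\langle\sfI\rangle\cap\sfT^\omega=\sfI$
\cite{Nee,BF}.
\end{enumerate}
\end{recollection}

\section{The Balmer spectrum}\label{sec:spc}

In this section we pass from \ref{F:BS} and \ref{F:ab} to profinite groups. The
subscript $\mathrm{con}$ denotes the constructible topology.

\begin{theorem}\label{thm:spc}
Inflation induces a homeomorphism
$\Spc(\Sp_G^\omega)\cong\lim_N\Spc(\Sp_{G/N}^\omega)$. Moreover:
\begin{enumerate}
\item Geometric fixed points induce a homeomorphism
$\fX\times\Spc(\Sp^\omega)_{\mathrm{con}}\cong\Spc(\Sp_G^\omega)_{\mathrm{con}}$.
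\item We have $\sfP_G(K,p,n)\subseteq\sfP_G(H,q,m)$ if and only if
$\sfP_{G/N}(K_N,p,n)\subseteq\sfP_{G/N}(H_N,q,m)$ for all $N$.
\item A set of primes is closed (resp.\ Thomason) if and only if it is closed
(resp.\ open) in $\fX\times\Spc(\Sp^\omega)_{\mathrm{con}}$ and stable under
passing to smaller primes. The Thomason sets classify the thick ideals.
\end{enumerate}
\end{theorem}

\begin{proof}
A prime of $\Sp_G^\omega$ pulls back to a compatible family of primes
$(\sfP_N)$. Conversely, given such a family, put $\infl(y)$ in $\sfP$ when
$y\in\sfP_N$. This is independent of the choice of $y$, since two choices become
isomorphic over a common finite quotient. The axioms for a prime ideal involve
finitely many objects and maps at a time, so $\sfP$ is prime. The two
constructions are mutually inverse and preserve inclusions. As $\supp(\infl y)$
is the preimage of $\supp(y)$, they are homeomorphisms. The prime
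$\sfP_G(H,p,n)$ corresponds to the family $(\sfP_{G/N}(H_N,p,n))_N$, which gives
(2).

The map in (1) is the limit of the bijections \ref{F:BS}, so it is bijective.
For $y\in\Sp_{G/N}^\omega$, the preimage of $\supp(\infl y)$ is the clopen set
\[
\bigcup_{L\leqslant G/N}\{(H)\mid H_N\text{ is conjugate to }L\}\times\supp(\Phi^Ly).
\]
So the map is a continuous bijection of compact Hausdorff spaces, proving (1).
In any spectral space, the closed (resp.\ Thomason) sets are the constructibly
closed (resp.\ open) sets stable under specialization \cite[Chapter 1]{DST}.
Together with \ref{T:bal}, this gives (3).
\end{proof}

\begin{corollary}
If $\sfP_G(K,p,n)\subseteq\sfP_G(H,q,m)$, then $n\geqslant m$, we have $p=q$
unless $m=0$, and there is a $g\in G$ such that $(gKg^{-1})_N$ is $p$-subnormal
in $H_N$ for all $N$. For fixed $H,K,p,m$, the least $n$ giving an inclusion is
the supremum of the corresponding numbers for the groups $G/N$.
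\end{corollary}

\begin{proof}
By \ref{F:BS}, the elements $g$ that work for a given $N$ form a nonempty closed
subset of $G$. These subsets shrink with $N$, so they have a common point. The
rest follows from \ref{F:BS} and Theorem \ref{thm:spc}(2), because
$\sfP_{G/N}(K_N,p,n)$ decreases with $n$.
\end{proof}

For an abelian pro-$p$ group $P$, put
$\rank_p(P)=\dim_{\mathbb{F}_p}(P/pP)\in\mathbb{N}\cup\{\infty\}$. This is the
supremum of the ranks of the finite quotients of $P$.

\begin{theorem}\label{thm:abelian}
Let $G$ be abelian. Then $\sfP_G(K,p,n)\subseteq\sfP_G(H,q,m)$ if and only if
$K\leqslant H$, the quotient $H/K$ is pro-$p$, $n\geqslant m+\rank_p(H/K)$, and
$p=q$ unless $m=0$.
\end{theorem}

\begin{proof}
We have $K\leqslant H$ if and only if $K_N\leqslant H_N$ for all $N$. In that
case the groups $H_N/K_N$ are cofinal among the finite quotients of $H/K$. Hence
the stated conditions hold for $G$ if and only if they hold for every $G/N$. Now
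apply Theorem \ref{thm:spc}(2) and \ref{F:ab}.
\end{proof}

\section{The nilpotence theorem}

This section is independent of the previous one. Let $a\colon\unit\to s$ be a
map in a presentably symmetric monoidal stable $\infty$-category with compact
unit, and form the telescope
\[
T(a)=\colim\big(\unit\xrightarrow{\ a\ }s\xrightarrow{s\otimes a}s^{\otimes2}
\longrightarrow\cdots\big).
\]
Then $a$ is $\otimes$-nilpotent if and only if $T(a)=0$. Indeed, if
$a^{\otimes m}=0$ then every $m$-fold composite in the sequence vanishes, and the
converse holds because $\unit$ is compact. The telescope commutes with
colimit-preserving symmetric monoidal functors.

\begin{theorem}\label{thm:nil}
Let $\alpha\colon x\to t$ be a map in $\Sp_G$ with $x$ compact. If
$K_p(n)_*\Phi^H\alpha=0$ for all $H$, $p$ and $0\leqslant n\leqslant\infty$, then
$\alpha$ is $\otimes$-nilpotent.
\end{theorem}

\begin{proof}
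Let $a\colon\unit\to s=x^\vee\otimes t$ be the adjoint of $\alpha$. Since
$a^{\otimes m}$ is adjoint to $\alpha^{\otimes m}$, it suffices to treat $a$. By
\ref{F:HS}, the spectrum $T(\Phi^Ha)$ vanishes after localization at each prime.
It is therefore zero, so $\Phi^Ha$ is $\otimes$-nilpotent for every $H$.

Write $s$ as a directed colimit of compact objects $s_i$. As $\unit$ is compact,
we may assume that $a$ lifts to compatible maps $a_i\colon\unit\to s_i$. The sets
\[
U_i=\{H\in\Sub(G)\mid\Phi^Ha_i\text{ is $\otimes$-nilpotent}\}
\]
increase with $i$. They are open: $a_i$ is inflated from some $G/N$, and then
membership in $U_i$ depends only on $HN$. They also cover $\Sub(G)$, because if
$(\Phi^Ha)^{\otimes m}$ vanishes in
\[
\pi_0(\Phi^Hs)^{\otimes m}=\colim_i\pi_0(\Phi^Hs_i)^{\otimes m},
\]
then it vanishes at some stage. By compactness, $U_i=\Sub(G)$ for some $i$.

Write $a_i=\infl(b)$ with $b$ a map in $\Sp_{G/N}^\omega$. Every subgroup of
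$G/N$ has the form $H_N$, and $\Phi^{H_N}T(b)=T(\Phi^Ha_i)=0$. So $T(b)=0$ by
\ref{F:cons}. Thus $b$ is $\otimes$-nilpotent, and hence so are $a_i$ and $a$.
\end{proof}

\part{Rational profinite equivariant spectra}

\section{The algebraic model}

We exhibit the rational Burnside category as a category of compact generators on
each side of the desired equivalence, and conclude by tilting.

\subsection{Permutation sheaves}

A \emph{Weyl sheaf} is a sheaf $E$ of $\Q$-vector spaces on $\Sub(G)$ whose
\'etale space carries a continuous, stalkwise linear $G$-action over the
conjugation action, such that each $H$ acts trivially on the stalk $E_H$. Weyl
sheaves form an abelian category $\cW$ in which kernels, colimits and tensor
products are computed on underlying sheaves \cite{BSsheaves}.

The tensor product is exact, so it descends from chain complexes to the derived
$\infty$-category $\sfD(\cW)$ without being derived. The stalk functors
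$\sfD(\cW)\to\sfD(\Q)$ are symmetric monoidal and jointly conservative.

\begin{definition}
For a finite $G$-set $X$, the \emph{permutation sheaf} $F_X$ is the subsheaf of
the constant sheaf $\Q[X]$ whose stalk at $H$ is $\Q[X^H]$.
\end{definition}

If $N$ acts trivially on $X$ then $X^H=X^{HN}$. So $F_X$ is a locally constant
Weyl sheaf, and
\[
\Fix(X)=\{(H,x)\mid x\in X^H\}
\]
is clopen in $\Sub(G)\times X$. A map $F_X\to E$ is determined by its values on
the bases $X^H$; it is the same as an equivariant continuous map $\Fix(X)\to E$
over $\Sub(G)$. For $K$ open we have $\Fix(G/K)=G\times_K\Sub(K)$, with $\Sub(K)$
clopen in $\Sub(G)$. Therefore
\begin{equation}\label{eq:rep}
\Hom(F_{G/K},E)=\Gamma(\Sub(K),E)^K.
\end{equation}

\begin{lemma}\label{lem:gen}
The sheaves $F_X$ are projective and generate $\cW$, and $\Hom(F_X,-)$ preserves
direct sums.
\end{lemma}

\begin{proof}
Let $K$ be open and $s\in\Gamma(\Sub(K),E)$. As $E$ is \'etale, the set of pairs
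$(k,H)$ with $k\cdot s(H)=s(kHk^{-1})$ is open in $K\times\Sub(K)$. It contains
the compact set $\{1\}\times\Sub(K)$, so $s$ has open stabilizer. Thus
$\Gamma(\Sub(K),E)$ is a discrete $K$-module.

Sections over a profinite space are exact and preserve sums, because every open
cover is refined by a finite clopen partition. Taking $K$-invariants of discrete
rational modules has the same two properties, by averaging over finite orbits.
By \eqref{eq:rep}, so does $\Hom(F_X,-)$.

For generation, let $e\in E_H$. Represent $e$ on a clopen set and extend by zero
to a global section $s$. Choose $N$ fixing $s$, and average $s$ over the finite
group $HN/N$. The cosets have representatives in $H$, and these fix both the
point $H$ and, by the Weyl condition, the germ $e$. So the average is an
$HN$-invariant section with germ $e$. By \eqref{eq:rep} it gives a map
$F_{G/HN}\to E$ whose image contains $e$.
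\end{proof}

In particular $\cW$ is a Grothendieck category, and $\sfD(\cW)$ is presentably
symmetric monoidal.

Let $\sfB_G$ be the rational Burnside category. Its objects are the finite
$G$-sets, its tensor product is the cartesian product, and $\sfB_G(X,Y)$ is the
rationalized Grothendieck group of finite $G$-sets over $X\times Y$. Spans are
composed by pullback.

\begin{proposition}\label{prop:marks}
The assignment $X\mapsto F_X$ extends to a fully faithful symmetric monoidal
functor $\sfB_G\to\cW$.
\end{proposition}

\begin{proof}
A map $F_X\to F_Y$ is a locally constant, equivariant family of matrices indexed
by $X^H\times Y^H$. That is,
\[
\Hom(F_X,F_Y)=C(\Fix(X\times Y),\Q)^G.
\]
Send $Z\to X\times Y$ to the function $(H,x,y)\mapsto|Z_{x,y}^H|$, where
$Z_{x,y}$ is the fibre over $(x,y)$. Taking $H$-fixed points preserves disjoint
unions, pullbacks and products. Hence this is an additive symmetric monoidal
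functor.

Both $\sfB_G(X,Y)$ and $\Hom(F_X,F_Y)$ split as sums over the orbits of
$X\times Y$. On an orbit $G/K$, our map becomes the mark homomorphism
\[
A_\Q(K)\longrightarrow C(\Sub(K),\Q)^K,\qquad Z\longmapsto(H\mapsto|Z^H|).
\]
For finite $K$ this is bijective, as Burnside observed: when conjugacy classes
are ordered by the order of the subgroup, the matrix $|(K/L)^H|$ is triangular
with nonzero diagonal. In general, both sides are the colimits of their values
on the finite quotients of $K$.
\end{proof}

Taking $X=Y=\ast$ recovers Dress's isomorphism $A_\Q(G)\cong C(\fX,\Q)$.

\subsection{Constructing the equivalence}

The next lemma is the monoidal form of \cite[Theorem 5.1.1]{SS}.

\begin{lemma}\label{lem:tilt}
Let $\sfC$ be a presentably symmetric monoidal stable $\infty$-category. Let
$\sfG\subseteq\sfC$ be a small full subcategory of compact generators which
contains $\unit$ and is closed under finite sums and tensor products. Suppose
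that $[\Sigma^nx,y]=0$ for $x,y\in\sfG$ and $n\neq0$. Then $\sfC$ is determined,
as a symmetric monoidal $\infty$-category, by the ordinary symmetric monoidal
category $\Ho(\sfG)$.
\end{lemma}

\begin{proof}
The mapping spaces of $\sfG$ are discrete, so $\sfG\simeq\Ho(\sfG)$ as symmetric
monoidal $\infty$-categories. Let $\sfC'$ be the $\infty$-category of
finite-product-preserving functors $\sfG^{\mathrm{op}}\to\Sp$. This is the stable
presentable $\infty$-category freely generated by $\sfG$, subject to preserving
finite sums. By \cite[Propositions 4.8.1.10 and 4.8.2.18]{HA} it has the same
universal property symmetric monoidally. So the inclusion of $\sfG$ extends to a
colimit-preserving symmetric monoidal functor $\sfC'\to\sfC$.

The objects of $\sfG$ are compact generators of $\sfC'$. By the Yoneda lemma, the
mapping spectrum from $x$ to $y$ in $\sfC'$ is the Eilenberg--MacLane spectrum of
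$[x,y]$. By hypothesis the same holds in $\sfC$. The functor is thus fully
faithful on a set of compact generators and takes it to a set of compact
generators, so it is an equivalence.
\end{proof}

\begin{theorem}\label{thm:model}
There is a symmetric monoidal equivalence $\Sp_{G,\Q}\simeq\sfD(\cW)$ taking
$\Sigma^\infty X_+$ to $F_X$.
\end{theorem}

\begin{proof}
Pass to the colimit over $N$ in \ref{F:span} and rationalize. This shows that the
objects $\Sigma^\infty X_+$ of $\Sp_{G,\Q}$ satisfy the hypotheses of Lemma
\ref{lem:tilt}, with $\Ho(\sfG)\simeq\sfB_G$.

Since $F_X$ is projective, $[\Sigma^nF_X,t]=\Hom(F_X,H_nt)$ for every
$t\in\sfD(\cW)$. By Lemma \ref{lem:gen}, the objects $F_X$ of $\sfD(\cW)$
therefore satisfy the same hypotheses. Here too $\Ho(\sfG)\simeq\sfB_G$, by
Proposition \ref{prop:marks}.
\end{proof}

\begin{remark}
The equivalence takes rational geometric $H$-fixed points to the stalk at $H$,
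and inflation to pullback along $\Sub(G)\to\Sub(G/N)$. By the universal property
of $\sfC'$, this can be checked on spans of finite sets, where it holds by
construction.
\end{remark}

\section{The telescope conjecture and the rational spectrum}

From now on we work in $\sfT=\sfD(\cW)\simeq\Sp_{G,\Q}$. We classify the smashing
ideals first, and deduce the Balmer spectrum from this classification. For
$t\in\sfT$ and $Z\subseteq\fX$, put
\[
\Supp(t)=\{(H)\in\fX\mid t_H\neq0\},\qquad
\sfT_Z=\{t\in\sfT\mid\Supp(t)\subseteq Z\}.
\]
Stalks take values in $\sfD(\Q)$, so $\Supp(s\otimes t)=\Supp(s)\cap\Supp(t)$.
Each $\sfT_Z$ is a localizing ideal. If $Z$ is open or closed, let $\Q_Z\in\cW$
be the constant sheaf on the preimage of $Z$ in $\Sub(G)$, extended by zero.

\begin{theorem}\label{thm:tel}
The smashing ideals of $\sfT$ are the ideals $\sfT_U$ with $U\subseteq\fX$ open.
Each is generated by compact objects, so the telescope conjecture holds.
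\end{theorem}

\begin{proof}
Take a triangle $e\to\unit\to f$ as in \ref{T:BF}. For each $H$ we have
$e_H\otimes f_H=0$ in $\sfD(\Q)$. So either $e_H=0$, or $f_H=0$ and $e_H\to\Q$ is
an equivalence. It follows that $e$ is a subsheaf of the constant sheaf $\Q$,
placed in degree zero. Hence $e=\Q_U$ for an open set $U\subseteq\fX$, and
$\ker(-\otimes f)=\sfT_U$.

Now let $U$ be any open set. For $t\in\sfT_U$, the map $\Q_U\otimes t\to t$ is an
equivalence, so $\sfT_U=\langle\Q_U\rangle$. The sheaf $\Q_U$ is the filtered
union of the $\Q_V$ with $V\subseteq U$ clopen. These are summands of $\unit$,
hence compact, and they generate $\sfT_U$. In particular $\sfT_U$ is smashing.
\end{proof}

\begin{theorem}\label{thm:qspc}
Sending $(H)$ to $\{x\in\sfT^\omega\mid x_H=0\}$ is a homeomorphism
$\fX\cong\Spc(\sfT^\omega)$.
\end{theorem}

\begin{proof}
By \ref{T:Nee} and Theorem \ref{thm:tel}, the thick ideals of $\sfT^\omega$ are
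the ideals $\sfI_U=\sfT_U\cap\sfT^\omega$, and $\sfI_U$ determines the open set
$U$. If the complement of $U$ is a single point, then $\sfI_U$ is prime by the
formula for the support of a tensor product. If the complement contains two
points, separate them by a clopen set $V$. Then $\Q_V\otimes\Q_{\fX\setminus V}=0$
shows that $\sfI_U$ is not prime. So the map is a bijection, and it identifies
$\Supp(x)$ with $\supp(x)$ for compact $x$.

It remains to see that these supports are exactly the clopen sets. For compact
$x$ we have $\langle x\rangle=\sfT_U$ with $U=\Supp(x)$ open. By \ref{T:Nee}, $x$
lies in the thick ideal generated by finitely many $\Q_V$ with $V\subseteq U$
clopen, so $U$ is clopen. Conversely, a clopen set $V$ is the support of $\Q_V$.
\end{proof}

\section{Stratification and spaces of subgroups}

For $b\in\fX$ write $\Q_b=\Q_{\{b\}}$. The triangle
$\Q_{\fX\setminus\{b\}}\to\unit\to\Q_b$ exhibits $\Q_b$ as the Balmer--Favi
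idempotent at $b$. Hence $\Supp$ is the support used to define stratification in
\cite{BHS}. Since $\Q_b$ has support $\{b\}$, the category $\sfT$ is stratified
precisely when every localizing ideal has the form $\sfT_Z$.

\subsection{Two lemmas}

\begin{lemma}\label{lem:min}
If $b\in\Supp(t)$, then $\Q_b\in\langle t\rangle$.
\end{lemma}

\begin{proof}
Let $b=(H)$. The orbit of $H$ in $\Sub(G)$ is $G/N_G(H)$. So the stalk at $H$ is a
tensor equivalence from Weyl sheaves vanishing off this orbit to discrete
rational $N_G(H)/H$-modules. The inverse takes $M$ to $G\times_{N_G(H)}M$,
extended by zero; see \cite[\S\S7--8]{BSsheaves}.

A discrete module is a union of finite-dimensional representations of finite
quotients, so this category is semisimple by Maschke's theorem. The complex
$t\otimes\Q_b$ is not acyclic, so it has a summand $\Sigma^nM$ with $M$ nonzero
and finite-dimensional. As $\dim M$ is invertible in $\Q$, the trivial module is
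a summand of $M\otimes M^\vee$.
\end{proof}

\begin{lemma}\label{lem:fg}
If $\fX$ has an isolated point, then $G$ is topologically finitely generated.
\end{lemma}

\begin{proof}
If $(H)$ is isolated, there is an $N$ such that every $K$ with $KN=HN$ is
conjugate to $H$. One such $K$ is the open subgroup $HN$. Another is the closed
subgroup generated by lifts of the finitely many elements of $HN/N$. These two
are conjugate, so $HN$ is finitely generated. It has finite index in $G$, so $G$
is finitely generated too.
\end{proof}

\subsection{The criterion}

A space is \emph{scattered} if every nonempty closed subspace has an isolated
point. A module is \emph{semi-Artinian} if every nonzero quotient has a simple
submodule. Semi-Artinian modules are closed under submodules, quotients,
extensions and direct sums \cite[VIII.2]{Sten}.

\begin{theorem}\label{thm:strat}
The following are equivalent:
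\begin{enumerate}
\item $\Sp_{G,\Q}$ is stratified;
\item the ring $R=A_\Q(G)\cong C(\fX,\Q)$ is semi-Artinian;
\item $\fX$ is scattered;
\item $\fX$ is countable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sfL=\langle\Q_b\mid b\in\fX\rangle$. As a localizing subcategory, $\sfL$ is
generated by the objects $\Q_b\otimes s$ with $s\in\sfT$.

(1)$\Rightarrow$(2). The objects $t$ for which the $R$-module $[\unit,t]_*$ is
semi-Artinian form a localizing subcategory. It contains each $\Q_b\otimes s$,
because $R$ acts on $\Q_b$ through its residue field at $b$. So it contains
$\sfL$. As $\sfL$ has full support, (1) gives $\sfL=\sfT$. Hence
$R=[\unit,\unit]$ is semi-Artinian.

(2)$\Rightarrow$(3). Let $Z\subseteq\fX$ be closed and nonempty. The quotient
$C(Z,\Q)$ of $R$ has a minimal nonzero ideal. This ideal contains the
characteristic function of a nonempty clopen subset of $Z$, and by minimality
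that subset is a point.

(3)$\Rightarrow$(1). Since $\sfL$ is closed under filtered colimits, Zorn's lemma
gives a maximal open set $U$ with $\Q_U\in\sfL$. If $U\neq\fX$, choose $b$
isolated in $\fX\setminus U$. Then $U\cup\{b\}$ is open, and the exact sequence
\[
0\to\Q_U\to\Q_{U\cup\{b\}}\to\Q_b\to0
\]
contradicts maximality. So $\unit\in\sfL$. For any $t$ it follows that
\[
t\in\langle t\otimes\Q_b\mid b\in\fX\rangle\subseteq
\langle\Q_b\mid b\in\Supp(t)\rangle.
\]
Now let $\sfL'$ be a localizing ideal with support $Z$. By the last display and
Lemma \ref{lem:min},
\[
\sfT_Z\subseteq\langle\Q_b\mid b\in Z\rangle\subseteq\sfL'\subseteq\sfT_Z.
\]

(3)$\Rightarrow$(4). By Lemma \ref{lem:fg}, $G$ is finitely generated. It
therefore has countably many open normal subgroups, and $\fX$ has a countable
basis. The union $U$ of the countable members of this basis is countable. An
isolated point of $\fX\setminus U$ would have a countable neighbourhood, and so
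would lie in $U$. Hence $U=\fX$.

(4)$\Rightarrow$(3). By Baire's theorem, a nonempty countable compact Hausdorff
space has an isolated point.
\end{proof}

\subsection{Abelian groups}

We finish with the abelian case, which is due to Gartside and Smith \cite{GS}.

\begin{proposition}\label{prop:ab}
An abelian profinite group $G$ has countably many closed subgroups if and only
if $G\cong A\times\Z_{p_1}\times\dots\times\Z_{p_r}$ with $A$ finite and the
primes $p_i$ distinct.
\end{proposition}

\begin{proof}
Suppose $\Sub(G)$ is countable, and write $G=\prod_pG_p$ as the product of its
Sylow subgroups. Only finitely many $G_p$ are nontrivial, as otherwise there
would be uncountably many subproducts. By Baire's theorem and Lemma
\ref{lem:fg}, each $G_p$ is a finitely generated $\Z_p$-module. Its free part has
rank at most one, since the subgroups $\Z_p\cdot(1,a)$ of $\Z_p^2$ are distinct
for distinct $a\in\Z_p$.

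Conversely, let $G=A\times C$ with $C=\prod_i\Z_{p_i}$, and let $H\leqslant G$.
Then $H\cap C=\prod_ip_i^{n_i}\Z_{p_i}$ with $0\leqslant n_i\leqslant\infty$,
which leaves countably many possibilities. The group $H/(H\cap C)$ embeds in
$A$, so it lies in the torsion subgroup of $G/(H\cap C)$. That subgroup is
finite, so only finitely many $H$ have a given intersection with $C$.
\end{proof}

\end{document}
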